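\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Worldvolume bounds and singularities]{Singularities of spacetimes with a worldvolume bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hawking's cosmological singularity theorem when the strong energy condition is replaced by a first order energy inequality averaged over spacetime. The inequality may contain derivatives of the test field in all directions, and no global pointwise bound on the Ricci curvature is assumed. We show that almost every timelike or null geodesic leaving a sufficiently contracting compact Cauchy surface is incomplete, with an explicit estimate on affine lengths. We also show that the theorem fails if an arbitrarily small second order term is allowed in the inequality.
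\end{abstract}

\maketitle

\section*{Introduction}

We study geodesic incompleteness of spacetimes whose Ricci curvature is bounded below only after averaging in both space and time. Earlier singularity theorems based on energy inequalities either average along individual geodesics or also require a global pointwise bound.

\medskip
\textbf{Hawking's theorem.} Throughout, $(M,g)$ is a smooth, time oriented, globally hyperbolic spacetime of dimension $n+1\ge3$ and signature $(-,+,\dots,+)$, and $\Sigma$ is a smooth compact spacelike Cauchy surface. We write $\mathbf n$ for its future unit normal and $H_\Sigma=\dive_\Sigma\mathbf n$ for its mean curvature. S.~Hawking \cite{Ha} proved that the future of $\Sigma$ is timelike geodesically incomplete if $H_\Sigma<0$ and $\Ric(U,U)\ge0$ for all unit timelike vectors $U$. The same holds if $\Ric(U,U)\ge-\lambda$ and $H_\Sigma<-\sqrt{n\lambda}$, see \cite{AG}. De Sitter space shows that this threshold is optimal.

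\medskip
\textbf{Worldline averages and beyond.} Quantum fields violate the pointwise energy conditions \cite{EGJ}, and so do simple classical fields. Since the work of F.~Tipler \cite{Ti}, singularity theorems have been proved under conditions averaged along geodesics. C.~Fewster and G.~Galloway \cite{FG}, and then C.~Fewster and E.-A.~Kontou \cite{FK20,FK22}, treated \emph{worldline inequalities}. These bound the integral of $\Ric(U,U)f^2$ along a geodesic from below in terms of a Sobolev norm of $f$, of any order.

Field theories also obey \emph{worldvolume inequalities}, in which the integral is taken over spacetime \cite{BFK,FK19}. These are harder to use. The classical proofs rely on one maximizing geodesic, and a test function cannot be concentrated near a curve without making its transverse derivatives large.

The closest result to ours is due to M.~Graf, E.-A.~Kontou, A.~Ohanyan and Y.~Schinnerl \cite{GKOS}. They prove Hawking type theorems from worldvolume bounds for the geodesic congruence normal to a Cauchy surface. Their energy inequality only contains the derivative of the test function \emph{along} this congruence, and they assume in addition a \emph{global pointwise lower bound} on the timelike Ricci curvature. These hypotheses allow a reduction to a single geodesic. This leaves open whether a worldvolume inequality with transverse derivatives can replace the strong energy condition by itself. For compact Cauchy surfaces, we show that it can at first order, and that it cannot at second order.

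\medskip
\textbf{Worldvolume bound.} A future unit timelike vector $U$ defines a positive definite metric $g+2U^\flat\otimes U^\flat$, whose norm we denote by $|\cdot|_U$. A \emph{test field} is a vector field $X=fU$, where $f$ is smooth and compactly supported and $U$ is a smooth future unit timelike field defined near the support of $f$. For $\gamma,\lambda\ge0$ we consider the inequality
\begin{equation}\label{W}\tag{W}
\int\Ric(X,X)\ \ge\ -\gamma\int|\nabla X|_U^2-\lambda\int f^2 .
\end{equation}
It involves no preferred observer. For $\gamma=0$ it is the pointwise condition above. For $\gamma=1$ it holds in every spacetime (Remark \ref{rem:vacuous}), so $\gamma$ has to be restricted. The bound $\mathcal B_1$ of \cite[Theorem 2]{BFK} for a non-minimally coupled scalar field has this form, up to a scalar curvature term. There $\gamma$ is proportional to the square of the amplitude of the field in Planck units.

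As in \cite{BFK,FK20}, the required contraction depends on the geometry near $\Sigma$, where test fields are switched on. We say that $\Sigma$ has a \emph{$(\delta,\rho)$-collar}, with $\delta>0$ and $\rho\ge0$, if:
\begin{itemize}
\item the map $(s,x)\mapsto\exp_x(s\mathbf n)$ is an embedding of $[0,\delta]\times\Sigma$;
\item the level sets of $s$ have principal curvatures in $[-\frac1{4\delta},\frac1{4\delta}]$;
\item $\Ric(U,U)\ge-\lambda-\rho\,g(U,\partial_s)^2$ for unit timelike vectors $U$ on this collar.
\end{itemize}
By compactness, this is always true for some $\rho$ and all small $\delta$.

\medskip
\textbf{Main results.} For $m\in\{0,1\}$ and $p\in T\Sigma$, let $\ell_m(p)\in(0,\infty]$ be the affine length of the future inextendible geodesic with initial velocity $p+\sqrt{m^2+|p|^2}\,\mathbf n$. Thus $m=1$ gives the unit timelike geodesics, and $m=0$, $p\ne0$ gives the null ones. We write $|\cA|$ for the Liouville measure of $\cA\subset T\Sigma$, and $\omega_n$ for the volume of the unit ball of $\R^n$.

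\begin{thmA}\label{thmA}
Assume that \eqref{W} holds for all test fields supported in $I^+(\Sigma)$, and that $\Sigma$ has a $(\delta,\rho)$-collar with $\sigma:=4\gamma+\rho\delta^2\le(n+5)^{-2}$. Assume that
\[
H_\Sigma<-h_0,\qquad h_0:=\sqrt{\frac{2n\lambda}{2-(n+5)^2\sigma}}+\frac{2\sigma}{\delta}.
\]
Then the following holds.
\begin{enumerate}
\item[\emph{(i)}] \textbf{Incompleteness:} Almost every timelike geodesic and almost every null geodesic is future incomplete.
\item[\emph{(ii)}] \textbf{Length estimate:} For $m\in\{0,1\}$ and $r>0$,
\[
\big|\{\ell_m>r\}\big|\le\Big(\frac{n^2}{n-1}\Big)^n\,\frac{\omega_n}{r^n}\int_\Sigma\big(|H_\Sigma|-h_0\big)^{-n}.
\]
\end{enumerate}
\end{thmA}

For $\gamma=\rho=0$ we recover the optimal threshold $\sqrt{n\lambda}$. In Section \ref{sec:ex} we give metrics which satisfy the hypotheses with fixed constants, but obey no uniform pointwise, $L^1$ or worldline bound. Unlike \cite{GKOS}, we need $\Sigma$ to be compact, and we use the inequality for accelerated fields $U$, which is the generality in which it is derived in \cite{BFK}.

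Much larger values of $\gamma$ are allowed if the inequality holds up to $\Sigma$, with a boundary term. For $b\ge0$, consider
\begin{equation}\label{Wb}\tag{W$_b$}
\int_{J^+(\Sigma)}\Big(\Ric(X,X)+\gamma|\nabla X|_U^2+\lambda f^2\Big)+b\int_\Sigma f^2\ \ge\ 0 .
\end{equation}

\begin{thmA}\label{thmB}
Assume that \eqref{Wb} holds for all test fields on $J^+(\Sigma)$ with $U=\mathbf n$ along $\Sigma$, and that
\begin{equation}\label{range}
\gamma<\frac4{n+4},\qquad\text{or}\qquad \lambda=0\ \text{ and }\ \gamma\le\frac{4(n+1)}{(n+1)^2+4}.
\end{equation}
Set
\[
\eta:=\sqrt{\frac{4\lambda(1-\gamma)(n+\gamma)}{4-(n+4)\gamma}},\qquad
c_\gamma:=\frac{4n(1-\gamma)(n+\gamma)}{8n-(n^2+6n+1)\gamma},
\]
with $\eta:=0$ if $\lambda=0$. If $H_\Sigma<-(b+\eta)$, then for $m\in\{0,1\}$ and every Borel set $\cA\subset T\Sigma$,
\begin{equation}\label{length}
\int_\cA\ell_m\ \le\ \frac{n\,c_\gamma}{n-1}\,|\cA|^{1-\frac1n}\Big(\omega_n\int_\Sigma\big(|H_\Sigma|-b-\eta\big)^{-n}\Big)^{\frac1n}.
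\end{equation}
\end{thmA}

In four spacetime dimensions and for $\lambda=0$, this covers all $\gamma\le4/5$. For $\gamma=\lambda=b=0$ the constant in \eqref{length} is sharp. Indeed, for the flat metric $-ds^2+(1-s)^2g_{\rm hyp}$ over a closed hyperbolic manifold, with $\Sigma=\{s=0\}$, we have $\ell_0(p)=1/(2|p|)$, and equality holds for $\cA=\{|p|\le1\}$.

Our last result shows that, in contrast with the worldline case, the order of the inequality cannot be raised. Let $(\T^n,dx^2)$ be a flat torus.

\begin{thmA}\label{thmC}
For all $\gamma,\eps>0$ there is a timelike and null geodesically complete metric $-ds^2+\varphi(s)^2dx^2$ on $\R\times\T^n$, with $\varphi(s)^2=|s|$ for $|s|\ge1/2$, such that every test field satisfies
\begin{equation}\label{W2}
\int\Ric(X,X)\ \ge\ -\gamma\int|\nabla X|_U^2-\eps\int|\nabla^2X|_U^2 .
\end{equation}
\end{thmA}

Here $\Sigma=\{s=-1\}$ has $H_\Sigma=-n/2$ and a $(\frac14,0)$-collar, with $\lambda=0$, and the metric on the collar does not depend on $\gamma$ or $\eps$. For small $\gamma$ the initial hypotheses of Theorem \ref{thmA} therefore hold, with $h_0=32\gamma$. Second derivatives do occur in the inequalities satisfied by quantum fields in four dimensions \cite{FK19}. A singularity theorem for such fields must therefore use more information than a bound of the form \eqref{W2}.

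\medskip
\textbf{Outline of proofs.} We do not use maximizing geodesics. Instead, we foliate a large compact slab above $\Sigma$ so that the unit normal $U$ and the lapse $N$ satisfy
\[
\dive(N^nU)=-\mu N^n
\]
for a suitable constant $\mu\ge0$. We test the energy inequality on $N^{\frac{n+1}2}U$, cut off linearly in time. With this weight, the Bochner formula produces a term which absorbs all the transverse derivatives. This bounds the $L^n$ norm of the lapse on each leaf, independently of the slab. By Liouville's theorem, that norm controls the average affine length of causal geodesics.

For $\mu=0$ our equation is the $p$-d'Alembert equation with $p=1-n$. Its ellipticity, and a Bochner formula for it, were used by M.~Braun, N.~Gigli, R.~McCann, A.~Ohanyan and C.~S\"amann \cite{BGMOS} to reprove the Lorentzian splitting theorems. See also \cite{Br} for $p$-harmonic coordinates, and \cite{Oh} for rigidity results which assume a global solution. We have to solve the Dirichlet problem with no curvature assumption. As in R.~Bartnik's work on maximal surfaces \cite{Ba}, the main point is to keep the leaves uniformly spacelike. We do so by applying the maximum principle to a function which is invariant under the geodesic flow. The idea of inserting the gradient of a harmonic function into a quadratic form inequality goes back to R.~Schoen and S.-T.~Yau \cite{SY}, and the last step of the lapse estimate follows A.~Ros's proof of the Heintze--Karcher inequality \cite{Ro}.

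\medskip
\textbf{Outline of the paper.} Section \ref{sec:prel} collects some identities and states the existence result for foliations. Section \ref{sec:lapse} contains the estimate of the lapse. Theorems \ref{thmB} and \ref{thmA} are proved in Section \ref{sec:inc}. Section \ref{sec:ex} contains the examples, including Theorem \ref{thmC}. The foliations are constructed in the Appendix.

\section{Preliminaries}\label{sec:prel}

Integrals are taken with respect to the volume of $g$ or to the induced volume. For a timelike vector $V$ we set $|V|=\sqrt{-g(V,V)}$. Given a future unit timelike field $U$, we denote by $e_1,\dots,e_n$ an orthonormal basis of $U^\perp$, by $Du$ the component of $\nabla u$ in $U^\perp$, and by $A=\nabla_UU$ the acceleration.

\subsection{Timelike vector fields}
If $\Omega$ is a compact region between two spacelike hypersurfaces with future unit normal $U$, the divergence theorem reads
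\[
\int_\Omega\dive Z=\int_{\rm bottom}g(Z,U)-\int_{\rm top}g(Z,U).
\]
Every vector field satisfies the Bochner identity
\begin{equation}\label{bochner}
\Ric(X,X)=(\dive X)^2-\tr(\nabla X\circ\nabla X)+\dive\big(\nabla_XX-(\dive X)X\big).
\end{equation}
Since the derivatives of $U$ are orthogonal to $U$, a test field satisfies
\begin{equation}\label{norm}
|\nabla X|_U^2=(Uf)^2+|Df|^2+f^2\Big(|A|^2+\sum_i|\nabla_{e_i}U|^2\Big).
\end{equation}

\begin{rem}\label{rem:vacuous}
We have $\tr(\nabla X\circ\nabla X)\le|\nabla X|_U^2$. Integrating \eqref{bochner} then shows that \eqref{W} always holds with $\gamma=1$ and $\lambda=0$.
\end{rem}

\begin{lemma}\label{lem:div}
Suppose that $g=-ds^2+g_s$ on some region, and that the principal curvatures of the level sets of $s$ are at most $k_0$ in absolute value. Let $X=fU$ be a test field and set $\nu=Us\ge1$. Then $|ds|_U^2\le2\nu^2$ and
\[
|\dive(f^2\nu U)|\le\sqrt{n+5}\,|f|\,\nu\,|\nabla X|_U+k_0f^2\nu^2 .
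\]
\end{lemma}

\begin{proof}
We have $|Ds|^2=\nu^2-1$, which gives the first claim. Moreover $U\nu=\nabla^2s(U,U)+As$, so $|U\nu|\le k_0\nu^2+|A|\nu$. Hence
\[
|\dive(f^2\nu U)|\le|f|\nu\big(2|Uf|+|f\dive U|+|f||A|\big)+k_0f^2\nu^2 .
\]
We conclude by the Cauchy--Schwarz inequality, using \eqref{norm} and $(\dive U)^2\le n\sum_i|\nabla_{e_i}U|^2$.
\end{proof}

\subsection{Temporal functions}
A smooth function $t$ is \emph{temporal} if $V:=-\nabla t$ is future timelike. We then set
\[
N=|V|^{-1},\qquad U=NV,\qquad v=\log N,\qquad K_{ij}=g(\nabla_{e_i}U,e_j),\qquad H=\tr K=\dive U .
\]
We have $Ut=1/N$, and the volume of $g$ is the product of $N\,dt$ with the volume of the level sets. For any vector $Z$,
\begin{equation}\label{gradV}
\nabla_ZV=N^{-1}\big(\nabla_ZU-(Zv)U\big).
\end{equation}
The symmetry of $\nabla^2t$ then shows that $K$ is symmetric and that
\begin{equation}\label{acc}
A=Dv .
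\end{equation}

\subsection{An existence result for foliations}
By a theorem of A.~Bernal and M.~S\'anchez \cite{BS}, there is a diffeomorphism $M\simeq\R\times\Sigma$ whose first coordinate $\tau$ is temporal, has Cauchy level sets, and vanishes on $\Sigma$. For $R>0$ we consider the compact slab $\Omega=\Omega_R=\{0\le\tau\le R\}$. The next result is proved in the Appendix.

\begin{prop}\label{prop:exist}
For every $R>0$ and $\mu\in C^\infty(\Omega)$, there is a temporal function $t\in C^\infty(\Omega)$ with $t=0$ on $\Sigma$ and $t=1$ on $\{\tau=R\}$, such that
\begin{equation}\label{E}
H+n\,Uv+\mu=0,\qquad\text{that is,}\qquad\dive(N^nU)=-\mu N^n .
\end{equation}
\end{prop}

The level sets $\Sigma_r=\{t=r\}$ are compact spacelike Cauchy surfaces, since $t$ increases strictly from $0$ to $1$ along each inextendible causal curve as it crosses $\Omega$. Along $\Sigma$ we have $U=\mathbf n$ and $H=H_\Sigma$.

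\section{Estimate of the lapse}\label{sec:lapse}

In this section we turn the energy inequality into a bound on the lapse which does not depend on the slab.

\begin{prop}\label{prop:lapse}
Under the hypotheses of Theorem \ref{thmB}, there is a constant $\mu\ge0$ such that, for every $R>0$, the function given by Proposition \ref{prop:exist} satisfies
\[
\sup_{0\le r\le1}\int_{\Sigma_r}N^n\ \le\ c_\gamma^{\,n}\int_\Sigma\big(|H_\Sigma|-b-\eta\big)^{-n}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} We first choose $\mu$. Set
\[
\alpha=\frac{n+1}2,\qquad\beta=\frac\alpha n,\qquad\kappa=1-\frac{1-\gamma}n,\qquad q(x,y)=\kappa x^2+2xy+\gamma y^2 .
\]
For $n\ge2$ one has
\[
\frac4{n+4}\le\frac{4(n+1)}{(n+1)^2+4}=\frac{2\alpha}{1+\alpha^2}<\frac{8n}{n^2+6n+1}<1 .
\]
So \eqref{range} implies that $\gamma(1+\alpha^2)\le2\alpha$, and that the two numbers
\[
1-\kappa\gamma=\frac{(1-\gamma)(n+\gamma)}n,\qquad d:=2\beta-\kappa-\gamma\beta^2=\frac{8n-(n^2+6n+1)\gamma}{4n^2}
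\]
are positive. Note that $c_\gamma=(1-\kappa\gamma)/d$. For all real $x,z$,
\begin{equation}\label{alg1}
q(x,-\beta x-z)=-dx^2-2(1-\gamma\beta)xz+\gamma z^2\le\Big(\gamma+\frac{(1-\gamma\beta)^2}d\Big)z^2=c_\gamma z^2 .
\end{equation}
The polynomial $q(x,y)+\eta(x+2y)+\lambda$ has its critical point at
\[
x_0=-\eta\,\frac{1-\gamma/2}{1-\kappa\gamma},\qquad y_0=\eta\,\frac{\kappa-1/2}{1-\kappa\gamma}.
\]
Its critical value is $\lambda-\eta^2\frac{4-(n+4)\gamma}{4n(1-\kappa\gamma)}$, which vanishes by the definition of $\eta$. Hence, for all real $x,y,f$,
\begin{equation}\label{alg2}
q(x,y)+\eta f(x+2y)+\lambda f^2=q(x-x_0f,\,y-y_0f).
\end{equation}
We define $\mu$ by $y_0=-\beta(x_0+\mu)$, that is,
\[
\mu=\eta\,\frac{6-(n+5)\gamma}{2(n+1)(1-\kappa\gamma)} .
\]
Then $\mu\ge0$, because either $\eta=0$ or $\gamma<4/(n+4)<6/(n+5)$. By \eqref{E} and the divergence theorem,
\begin{equation}\label{flux}
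\int_{\Sigma_r}N^n\le\int_\Sigma N^n\quad\text{for all }r,\qquad\text{and so}\qquad\int_\Omega N^{n-1}\le\int_\Sigma N^n .
\end{equation}

\textbf{Step 2.} Let $X=fU$ on $\Omega$, with $f=(1-t)N^\alpha$. Inequality \eqref{Wb} applies to $X$, since $1-t$ is a limit in $H^1(0,1)$ of smooth functions vanishing near $t=1$. Set
\[
x=fH,\qquad y=Uf .
\]
By \eqref{acc} we have $Df=\alpha fA$. Since $\nabla_UX=yU+fA$ and $\nabla_{e_i}X=(e_if)U+f\sum_jK_{ij}e_j$, we get
\begin{align*}
\dive X&=x+y,\\
\tr(\nabla X\circ\nabla X)&=y^2+2\alpha f^2|A|^2+f^2|K|^2,\\
|\nabla X|_U^2&=y^2+(1+\alpha^2)f^2|A|^2+f^2|K|^2 .
\end{align*}
Using $\gamma(1+\alpha^2)\le2\alpha$, $\gamma<1$ and $|K|^2\ge H^2/n$, we deduce
\[
(\dive X)^2-\tr(\nabla X\circ\nabla X)+\gamma|\nabla X|_U^2\le q(x,y).
\]
Moreover $\nabla_XX-(\dive X)X=f^2(A-HU)$, and $f$ vanishes on the top of $\Omega$. Thus \eqref{bochner} gives
\[
\int_\Omega\Big(\Ric(X,X)+\gamma|\nabla X|_U^2\Big)\le\int_\Omega q(x,y)+\int_\Sigma H_\Sigma f^2 .
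\]
We also have $\int_\Omega f(x+2y)=\int_\Omega\dive(f^2U)=-\int_\Sigma f^2$. Together with \eqref{Wb} and \eqref{alg2}, this yields
\begin{equation}\label{tested}
0\le\int_\Omega q(x-x_0f,\,y-y_0f)+\int_\Sigma(H_\Sigma+b+\eta)f^2 .
\end{equation}

\textbf{Step 3.} Equation \eqref{E} gives $y=-\beta(x+\mu f)-N^{\alpha-1}$. By the choice of $\mu$, this means
\[
y-y_0f=-\beta(x-x_0f)-N^{\alpha-1}.
\]
Let $u=|H_\Sigma|-b-\eta>0$. From \eqref{tested}, \eqref{alg1} and \eqref{flux} we obtain
\[
\int_\Sigma uN^{n+1}\le c_\gamma\int_\Omega N^{n-1}\le c_\gamma\int_\Sigma N^n .
\]
By H\"older's inequality,
\[
\Big(\int_\Sigma N^n\Big)^{n+1}\le\Big(\int_\Sigma uN^{n+1}\Big)^n\int_\Sigma u^{-n}\le c_\gamma^{\,n}\Big(\int_\Sigma N^n\Big)^n\int_\Sigma u^{-n}.
\]
The result follows from \eqref{flux}.
\end{proof}

\section{Geodesic incompleteness}\label{sec:inc}

\subsection{Average length of causal geodesics}
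Finite volume does not imply geodesic incompleteness, see \cite[Example 2.3]{GH}. The next lemma, which involves no curvature condition, shows that a bound on the lapse in $L^n$ does.

\begin{lemma}\label{lem:liouville}
Let $t$ be a temporal function on $\Omega_R$, equal to $0$ on $\Sigma$ and to $1$ on $\{\tau=R\}$, such that $\int_{\Sigma_r}N^n\le\Lambda$ for all $r$. Let $\ell_m^R(p)$ be the affine length of the part in $\Omega_R$ of the geodesic defining $\ell_m(p)$. Then for every Borel set $\cA\subset T\Sigma$,
\[
\int_\cA\ell_m^R\le\frac n{n-1}\,|\cA|^{1-\frac1n}(\omega_n\Lambda)^{\frac1n}.
\]
\end{lemma}

\begin{proof}
We may assume $0<|\cA|<\infty$. For $m=0$ we remove the zero sections. Consider the map $T\Sigma\to T\Sigma_r$ which sends $p$ to the tangential part of the velocity of the geodesic where it crosses $\Sigma_r$. This map preserves the Liouville measure. Indeed, the parts of the future mass shell $\{g(W,W)=-m^2\}$ lying over $\Sigma$ and over $\Sigma_r$ are two global cross sections of the geodesic flow, which is Hamiltonian. The symplectic form of $T^*M\simeq TM$ restricts on them to the canonical forms of $T^*\Sigma$ and $T^*\Sigma_r$, so the map is symplectic.

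Let $\cA_r$ be the image of $\cA$. When the tangential velocity is $p$, the derivative of $t$ along the geodesic is $N^{-1}\sqrt{m^2+|p|^2}\ge|p|/N$. Therefore
\[
\int_\cA\ell_m^R\le\int_0^1\Big(\int_{\cA_r}\frac N{|p|}\Big)dr .
\]
For any $c>0$,
\[
\int_{\cA_r}\frac N{|p|}\le\frac{|\cA|}c+\int_{T\Sigma_r}\Big(\frac N{|p|}-\frac1c\Big)_+=\frac{|\cA|}c+\frac{\omega_nc^{n-1}}{n-1}\int_{\Sigma_r}N^n .
\]
We conclude by choosing $c^n=|\cA|/(\omega_n\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Proposition \ref{prop:lapse} and Lemma \ref{lem:liouville} give \eqref{length} with $\ell_m^R$ in place of $\ell_m$. As $R\to\infty$, $\ell_m^R$ increases to $\ell_m$, and we conclude by monotone convergence.
\end{proof}

\subsection{Test fields supported away from $\Sigma$}
To pass from \eqref{W} to \eqref{Wb} we cut off near $\Sigma$. The cost of the cut-off grows with the Lorentz factor of $U$, on which we have no uniform bound. We control it by a Poincar\'e type inequality.

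\begin{lemma}\label{lem:collar}
Assume that \eqref{W} holds for test fields supported in $I^+(\Sigma)$, that $\Sigma$ has a $(\delta,\rho)$-collar, and let $\sigma=4\gamma+\rho\delta^2$. Then \eqref{Wb} holds for all test fields on $J^+(\Sigma)$ with $U=\mathbf n$ along $\Sigma$, with the same $\lambda$, with $b=2\sigma/\delta$, and with $\gamma$ replaced by
\[
\gamma'=\frac{2(n+5)^2\sigma}{n+4}.
\]
\end{lemma}

\begin{proof}
Let $X=fU$ be such a field. On the collar $\mathcal C$ let $\nu=Us$, and set
\[
I=\int_{\mathcal C}f^2\nu^2,\qquad J=\int_{J^+(\Sigma)}|\nabla X|_U^2,\qquad B=\int_\Sigma f^2 .
\]
We integrate $\dive((\delta-s)f^2\nu U)$ over $\mathcal C$. Since $\nu=1$ on $\Sigma$, Lemma \ref{lem:div} gives
\begin{align*}
I=\delta B+\int_{\mathcal C}(\delta-s)\dive(f^2\nu U)&\le\delta B+\delta\sqrt{(n+5)IJ}+\frac I4\\
&\le\delta B+(n+5)\delta^2J+\frac I2 .
\end{align*}
Hence $I\le2\delta B+2(n+5)\delta^2J$.

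Let $\chi=s/\delta$ on $\mathcal C$ and $\chi=1$ on the rest of $J^+(\Sigma)$. The function $\chi f$ is Lipschitz and vanishes on $\Sigma$, so \eqref{W} applies to $\chi X$ by density. We have $\int|\nabla(\chi X)|_U^2\le2J+4I/\delta^2$. Therefore, integrating over $J^+(\Sigma)$,
\begin{align*}
\int\Ric(X,X)&=\int\Ric(\chi X,\chi X)+\int(1-\chi^2)\Ric(X,X)\\
&\ge-2\gamma J-\frac\sigma{\delta^2}I-\lambda\int f^2\\
&\ge-\big(2\gamma+2(n+5)\sigma\big)J-\frac{2\sigma}\delta B-\lambda\int f^2 .
\end{align*}
Finally $2\gamma+2(n+5)\sigma\le(2n+11)\sigma\le\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $\gamma'\le2/(n+4)$, so $\gamma'$ satisfies \eqref{range} and $(n^2+6n+1)\gamma'\le4n$. Since $(1-\gamma')(n+\gamma')\le n$, the corresponding constants in Theorem \ref{thmB} satisfy $c_{\gamma'}\le n$ and $b+\eta\le h_0$. By Lemma \ref{lem:collar}, Theorem \ref{thmB} applies. For a subset $\cA\subset\{\ell_m>r\}$ of finite positive measure, \eqref{length} gives
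\[
r\,|\cA|^{\frac1n}\le\frac{n^2}{n-1}\Big(\omega_n\int_\Sigma\big(|H_\Sigma|-h_0\big)^{-n}\Big)^{\frac1n}.
\]
This proves (ii). Letting $r\to\infty$ gives (i).
\end{proof}

\section{Examples}\label{sec:ex}

Consider a metric $-ds^2+\varphi(s)^2dx^2$ and a future unit timelike vector $U$. Set
\[
\nu=Us,\qquad h=\frac{\varphi'}\varphi,\qquad q_1=\frac{\varphi''}\varphi,\qquad q_2=q_1-(h^2-q_1)(\nu^2-1).
\]
The tidal operator $Z\mapsto R(Z,U)U$ on $U^\perp$ has the eigenvalue $-q_1$ once and the eigenvalue $-q_2$ with multiplicity $n-1$. In particular
\begin{equation}\label{flrw}
\Ric(U,U)=-q_1-(n-1)q_2=-nq_1+(n-1)(h^2-q_1)(\nu^2-1).
\end{equation}
Where $\varphi^2=|s|$, this gives $\Ric(U,U)\ge n\nu^2/(4s^2)$.

\subsection{Large negative Ricci curvature}
Let $g_0=-ds^2+|s|dx^2$ on $(-\infty,0)\times\R^n/2\pi\mathbb Z^n$, and $\Sigma=\{s=-1\}$. Fix a non-zero function $\psi\in C_c^\infty((-\frac12,0))$ with $\psi\ge0$. For a positive integer $j$, set
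\[
g=e^{2u}g_0,\qquad u=j^{-3/2}\psi(s)\cos(jx_1).
\]
With all operators taken with respect to $g$, and $\Box=\dive\nabla$,
\[
\Ric_g=\Ric_{g_0}-(n-1)(\nabla^2u+du\otimes du)-\big(\Box u-(n-1)g(\nabla u,\nabla u)\big)g .
\]
For a test field, integration by parts gives
\[
\int\nabla^2u(X,X)=-\int du\big(\nabla_XX+(\dive X)X\big),\qquad\int f^2\Box u=-2\int f\,g(\nabla f,\nabla u).
\]
Both integrands on the right are bounded by $C_n|f|\,|du|_U|\nabla X|_U$. Hence for any $\gamma>0$,
\[
\int\Big(\Ric_g(X,X)+\gamma|\nabla X|_U^2\Big)\ge\int\Big(\Ric_{g_0}(U,U)-C_{n,\gamma}|du|_U^2\Big)f^2 .
\]
Now $|du|_U^2\le Cj^{-1}(Us)^2$, while $\Ric_{g_0}(U,U)\ge n(Us)^2/(4s^2)$. So for large $j$ the metric $g$ satisfies \eqref{W} with $\lambda=0$. If $\gamma$ is small, Theorem \ref{thmA} applies with constants independent of $j$.

On the other hand, for $U=e^{-u}\partial_s$ we have
\[
\Ric_g(U,U)=-j^{1/2}\,\frac{\psi(s)}{|s|}\cos(jx_1)+O(1).
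\]
The negative part of this function is unbounded in $L^1$ as $j\to\infty$. The curve $x=0$ is, by symmetry, a geodesic normal to $\Sigma$, and along it $\Ric_g(U,U)\to-\infty$ on a fixed time interval. Thus no pointwise or worldline bound holds uniformly in $j$.

\subsection{Second order inequalities}

\begin{proof}[Proof of Theorem \ref{thmC}]
Choose a smooth, even, positive function $\varphi$ such that $\varphi^2=|s|$ for $|s|\ge1$, $\varphi''>0$ for $|s|<\frac12$, and $\varphi''<0$ for $|s|>\frac12$. To obtain it, let $\varphi'$ increase from $0$ to $\frac34$ on $[0,\frac12]$ and then decrease to $\frac12$ on $[\frac12,1]$. Along a causal geodesic, $\dot s^2=m^2+\mathrm{const}\cdot\varphi^{-2}$ is bounded, so the metric is timelike and null complete.

It is enough to prove \eqref{W2} for the given $\gamma$ and for \emph{some} constant $\eps_0$ independent of the flat torus. Indeed, $L^2g$ then satisfies \eqref{W2} with constants $\gamma$ and $L^2\eps_0$. For small $L$, it has the required form after rescaling $s$ and the torus.

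Let $k_0=\sup|h|$, and take $\psi\in C_c^\infty((-2,2))$ with $\psi=e^{(k_0+2)s}$ on $[-1,1]$. By Lemma \ref{lem:div},
\[
|\dive(f^2\nu U)|\le(k_0+1)f^2\nu^2+(n+5)|\nabla X|_U^2 .
\]
Since $\int\dive(\psi(s)f^2\nu U)=0$, we obtain
\begin{equation}\label{poinc}
\int_{|s|\le1}f^2\nu^2\le C\int|\nabla X|_U^2+C\int_{1\le|s|\le2}f^2\nu^2 .
\end{equation}
We now split the spacetime into three regions, depending on a small number $\delta>0$.

For $|s|\ge\frac12$, \eqref{flrw} gives $\Ric(U,U)\ge0$, and $\Ric(U,U)\ge n\nu^2/16$ if $1\le|s|\le2$.

For $\frac12-\delta\le|s|\le\frac12$ we have $q_1\le C\delta\le h^2$, so $\Ric(U,U)\ge-nC\delta$. By \eqref{poinc}, we can fix $\delta$ so small that
\[
\int_{|s|\ge\frac12-\delta}\Ric(X,X)\ge-\gamma\int|\nabla X|_U^2 .
\]

For $|s|\le\frac12-\delta$, the number $\varrho=(q_1^2+q_2^2)^{1/2}\ge q_1$ is bounded below by some $c>0$, and $\Ric(U,U)\ge-n\varrho$. Since $R(e_i,U)X=\nabla^2_{e_i,U}X-\nabla^2_{U,e_i}X$, we have $f^2\varrho^2\le2|\nabla^2X|_U^2$. Thus, pointwise on this region,
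\[
\Ric(X,X)\ge-\frac{2n}c|\nabla^2X|_U^2 .
\]
This proves \eqref{W2} with $\eps_0=2n/c$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\makeatletter
\renewcommand{\thetheorem}{\thesubsection.\arabic{theorem}}
\@addtoreset{theorem}{subsection}
\makeatother

We prove Proposition \ref{prop:exist} by the continuity method. In the first three subsections, $t$ is a smooth temporal solution of \eqref{E} with the prescribed boundary values. The positive constants $c,C$ depend only on $(\Omega,g,\tau)$ and on a bound for $\|\mu\|_{C^1}$. We set
\[
T=-\frac{\nabla\tau}{|\nabla\tau|},\qquad\nu=-g(U,T)\ge1,\qquad G^2=|K|^2+n|A|^2 .
\]
Every vector satisfies $|Z|_T\le2\nu|Z|_U$. Moreover $U\tau=|\nabla\tau|\nu$ and $|D\tau|\le U\tau$.

\subsection{The linearized operator}
Consider the positive definite tensor
\[
a=\sum_ie_i\otimes e_i+n\,U\otimes U=g^{-1}+(n+1)\,U\otimes U .
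\]
We write $|\cdot|_a$ and $\langle\cdot,\cdot\rangle_a$ for the associated norm and product on covectors. By \eqref{gradV}, equation \eqref{E} is the quasilinear elliptic equation
\[
Q(t):=a^{ij}\nabla_i\nabla_jt-\mu|\nabla t|=0 .
\]
A variation $u$ of $t$ changes $|\nabla t|$ by $Uu$ and $U$ by $-N\,Du$, to first order. So the linearization of $Q$ is
\[
L=a^{ij}\nabla_i\nabla_j+\nabla_B,\qquad B=2(n+1)A-\mu U .
\]
We have
\begin{equation}\label{LV}
Lt=0,\qquad L(t^2)=2nN^{-2},\qquad LV=\Ric(V)-|V|\nabla\mu .
\end{equation}
The last identity follows by differentiating the equation and commuting derivatives. The part $g^{-1}$ of $a$ produces the Ricci term. The part $U\otimes U$ produces no curvature term, because $V$ is proportional to $U$.

For a function $F$ on an open subset of $TM$, let $\nabla^{\rm h}F$ be its derivative under parallel transport and $\nabla^{\rm v}F$ its derivative along the fibres. Differentiating twice along geodesics in a parallel frame gives the chain rule
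\begin{equation}\label{chain}
\begin{split}
L(F\circ V)={}&a^{ij}\nabla^{\rm h}_i\nabla^{\rm h}_jF+\nabla^{\rm h}_BF+2a^{ij}\,\nabla^{\rm h}\nabla^{\rm v}F(\partial_i,\nabla_jV)\\
&+a^{ij}\,\nabla^{\rm v}\nabla^{\rm v}F(\nabla_iV,\nabla_jV)+\nabla^{\rm v}F(LV).
\end{split}
\end{equation}
For $F(W)=-\log|W|$ we have, at $W=V$, $\nabla^{\rm h}F=0$, $\nabla^{\rm v}F(Z)=Ng(U,Z)$ and $\nabla^{\rm v}\nabla^{\rm v}F(Z,Z)=N^2|Z|_U^2$. With \eqref{gradV} and \eqref{LV}, this gives
\begin{equation}\label{Lv}
Lv=G^2+|dv|_a^2+\Ric(U,U)-U\mu\ \ge\ G^2+|dv|_a^2-C\nu^2 .
\end{equation}
Note also that $|dv|_a\le C(1+G)$, by \eqref{acc} and \eqref{E}.

\subsection{Upper bound for the lapse}

\begin{lemma}\label{lem:bdry}
We have $0\le t\le1$ on $\Omega$. On $\partial\Omega$ we have $U=T$ and $c\le N\le C$.
\end{lemma}

\begin{proof}
Let $\phi_\pm(\tau)=(e^{\pm k\tau}-1)/(e^{\pm kR}-1)$. These functions are temporal, have the same boundary values as $t$, and satisfy
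\[
Q(\phi_\pm(\tau))=\phi_\pm'(\tau)\big(Q(\tau)\pm nk|\nabla\tau|^2\big).
\]
Fix $k$ so large that $Q(\phi_+(\tau))>0>Q(\phi_-(\tau))$. At an interior maximum of $\phi_+(\tau)-t$ the two gradients would agree, which would give $Q(\phi_+(\tau))\le Q(t)=0$. Hence $\phi_+(\tau)\le t$, and similarly $t\le\phi_-(\tau)$. On $\partial\Omega$, $dt$ is therefore a multiple of $d\tau$ by a factor between $\phi_+'$ and $\phi_-'$.
\end{proof}

\begin{lemma}\label{lem:N}
There is a constant $k\in(0,C]$ such that $Y=(Ne^{k\tau})^{15}$ satisfies $LY\ge\nu^2Y$. In particular $Y\le C$ and $N\le C$ on $\Omega$.
\end{lemma}

\begin{proof}
Set $x=Uv$ and $y=k\,U\tau\ge ck\nu$. By \eqref{E}, $|K|^2\ge(nx+\mu)^2/n$. Since $|dv|_a^2=nx^2+|A|^2$, \eqref{Lv} gives
\[
Lv\ge\tfrac{15}8nx^2+(n+1)|A|^2-C\nu^2 .
\]
Moreover $kL\tau\ge-2(n+1)|A|y-Ck\nu^2$. Therefore
\begin{align*}
\frac{LY}{15Y}&=Lv+kL\tau+15|d(v+k\tau)|_a^2\\
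&\ge n\Big(\tfrac{15}8x^2+15(x+y)^2\Big)-(n+1)y^2-C(1+k)\nu^2\\
&\ge\Big(\tfrac53n-n-1\Big)y^2-C(1+k)\nu^2 .
\end{align*}
As $n\ge2$, the coefficient of $y^2$ is at least $\frac13$. So the right-hand side exceeds $\nu^2$ for large $k$. The bounds follow from the maximum principle and Lemma \ref{lem:bdry}.
\end{proof}

\subsection{The gradient estimate}
It remains to bound $w:=-g(V,T)=\nu/N$, which is comparable to $|V|_T$. The error terms in $Lw/w$ are of size $\nu^2$, which is too large. We therefore replace $w$ by a comparable quantity for which they cancel.

Let $W\neq0$ be a future causal vector at a point of $\Omega$. The geodesic with velocity $W$ meets $\Sigma$ exactly once, and transversally, with some velocity $W_0$. We set
\[
E(W)=-g(W_0,T)\qquad\text{and}\qquad\cE=E\circ V .
\]
The function $E$ is positive, homogeneous of degree one, and invariant under the geodesic flow. By the implicit function theorem it is smooth up to the null cone. The future causal vectors over $\Omega$ with $|W|_T=1$ form a compact set. Hence
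\begin{equation}\label{Ebounds}
cw\le\cE\le Cw,\qquad|(\nabla^{\rm h})^i(\nabla^{\rm v})^jE|_T\le C|W|_T^{1-j}\quad\text{for }i+j\le2 .
\end{equation}

\begin{lemma}\label{lem:four}
The following estimates hold on $\Omega$:
\begin{enumerate}
\item[\emph{(i)}] $L\cE\ge-C(1+G^2/\nu^2)\,\cE$;
\item[\emph{(ii)}] $Lw\ge-C(\nu^2+\nu G)\,w$;
\item[\emph{(iii)}] $|d\log(\cE/w)|_a\le C(\nu+G/\nu)$;
\item[\emph{(iv)}] $|d\log\nu|_a\le G+C\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation. For $Z\perp U$, choose $r\in\R$ such that $Z'=Z-rU$ is orthogonal to $T$. Then
\begin{equation}\label{modU}
|Z'|_T^2=g(Z',Z')=|Z|^2-r^2\le|Z|^2 .
\end{equation}
So a tensor which vanishes on $U$ can be estimated on $U^\perp$ by its $T$-norm, with no factor of $\nu$.

(i) Let $P(Z_1,Z_2)=\nabla^{\rm h}_{Z_1}\nabla^{\rm v}_{Z_2}E$, evaluated at $V$. Invariance means that $\nabla^{\rm h}_WE=0$ at each $W$. Differentiating this identity, and using Euler's relation, we find that at $V$
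\begin{gather*}
\nabla^{\rm h}_UE=0,\qquad\nabla^{\rm h}\nabla^{\rm h}E(U,U)=0,\qquad\nabla^{\rm v}\nabla^{\rm v}E(V,\cdot)=0,\\
P(V,Z)=-\nabla^{\rm h}_ZE,\qquad P(Z,V)=\nabla^{\rm h}_ZE .
\end{gather*}
We apply \eqref{chain} to $E$. The first term reduces to $g^{ij}\nabla^{\rm h}_i\nabla^{\rm h}_jE=O(\cE)$. The last one is $O(\cE)$ by \eqref{LV}. The second one equals $2(n+1)\nabla^{\rm h}_AE$. By \eqref{gradV} and \eqref{acc}, the third one equals
\begin{multline*}
2nP\big(V,A-(Uv)U\big)+\frac2N\sum_{i,j}K_{ij}P(e_i,e_j)-2P(A,V)\\
=-2(n+1)\nabla^{\rm h}_AE+\frac2N\sum_{i,j}K_{ij}P(e_i,e_j).
\end{multline*}
Thus the terms in $\nabla^{\rm h}_AE$ cancel. The remaining sum only involves the symmetric part of $P$, which vanishes on $U$. By \eqref{Ebounds} and \eqref{modU}, its contribution is $O(G/N)=O(\cE G/\nu)$. In the same way, the fourth term of \eqref{chain} is $O(G^2/(N^2\cE))=O(\cE G^2/\nu^2)$.

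(ii) We apply \eqref{chain} to $F(W)=-g(W,T)$, for which the fourth term vanishes. If $|Z|_U=1$, then $|Z|_T\le2\nu$, and $|\nabla_ZV|_T\le C(1+G)w$ by \eqref{gradV}. Also $|B|_T\le C\nu(1+G)$. So the other terms are $O((\nu^2+\nu G)w)$.

(iii) The function $\log(E/F)$ is homogeneous of degree zero. Its horizontal derivative has bounded $T$-norm, and contributes $O(\nu)$. Its vertical derivative vanishes on $U$ and has $T$-norm $O(1/w)$. By \eqref{gradV} and \eqref{modU}, it contributes $O(G/(Nw))=O(G/\nu)$.

(iv) We have $Z\nu=-g(\nabla_ZU,T)-g(U,\nabla_ZT)$. If $|Z|_U=1$, this is at most $\nu|\nabla_ZU|+C\nu^2$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:grad}
We have $w\le C$ on $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:N}, we can fix a constant $C_0$ with $C_0\ge2+Y$ on $\Omega$. The function $\Psi=-\log(C_0-t^2-Y)$ is then bounded. By \eqref{LV} and Lemma \ref{lem:N},
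\begin{equation}\label{Psi}
L\Psi-|d\Psi|_a^2=\frac{L(t^2+Y)}{C_0-t^2-Y}\ge c\big(N^{-2}+N^{15}\nu^2\big).
\end{equation}
Let $\theta=9/5$. For a constant $j\ge1$ to be fixed, consider a maximum point of
\[
\Phi=\log\cE-j\nu^{-\theta}+\Psi .
\]
Since $\Phi-\log w$ is bounded, it is enough to bound $w$ at this point. On $\partial\Omega$ this is Lemma \ref{lem:bdry}, so we assume that the point is interior. Set
\[
\zeta=j\theta\nu^{-\theta},\qquad\xi=d\log\nu,\qquad\Theta=d\log(\cE/w).
\]
The condition $d\Phi=0$ reads $d\log\cE=-\zeta\xi-d\Psi$. Since $dv=\xi-d\log w$, it gives
\[
|dv|_a^2-|d\log w|_a^2=|\xi|_a^2-2\langle\xi,d\log w\rangle_a=(1+2\zeta)|\xi|_a^2+2\langle\xi,d\Psi+\Theta\rangle_a .
\]
We insert these two identities and \eqref{Lv} into
\[
L\Phi=\frac{L\cE}\cE-|d\log\cE|_a^2+\zeta\Big(\frac{Lw}w-|d\log w|_a^2+Lv-\theta|\xi|_a^2\Big)+L\Psi .
\]
The terms in $\langle\xi,d\Psi\rangle_a$ cancel. Using (i) and (ii) of Lemma \ref{lem:four}, we obtain
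\begin{multline*}
0\ge-C\Big(1+\frac{G^2}{\nu^2}\Big)+L\Psi-|d\Psi|_a^2\\
+\zeta\Big(G^2+\big(\zeta-\tfrac45\big)|\xi|_a^2+2\langle\xi,\Theta\rangle_a-C(\nu^2+\nu G)\Big).
\end{multline*}
By (iii) and (iv) of the same lemma,
\[
2|\langle\xi,\Theta\rangle_a|\le\zeta|\xi|_a^2+\frac{CG^2}{\zeta\nu^2}+C(\nu^2+\nu G),\qquad|\xi|_a^2\le G^2+C(\nu^2+\nu G).
\]
We absorb the terms $C\nu G$ into $G^2/10+C\nu^2$ and use \eqref{Psi}. This yields
\[
0\ge\Big(\frac\zeta{10}-\frac C{\nu^2}\Big)G^2-C-C\zeta\nu^2+c\big(N^{-2}+N^{15}\nu^2\big),
\]
with constants independent of $j$. As $\theta<2$ and $\nu\ge1$, we can fix $j$ so that the coefficient of $G^2$ is non-negative. Then
\[
N^{-2}+N^{15}\nu^2\le C\nu^{1/5}.
\]
It follows that $\nu^2\le C\nu^{1/5}N^{-15}\le C\nu^{17/10}$. Hence $\nu\le C$, then $N^{-1}\le C$, and finally $w=\nu/N\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}
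The function $\tau/R$ has the prescribed boundary values, and it solves \eqref{E} for some smooth function $\mu_0$ in place of $\mu$. Let $\mathcal I$ be the set of $r\in[0,1]$ for which the problem with $(1-r)\mu_0+r\mu$ has a smooth temporal solution. Then $0\in\mathcal I$.

The operator $L$ is elliptic and has no zeroth order term, so its Dirichlet problem is uniquely solvable in H\"older spaces. Being temporal is an open condition in $C^1(\Omega)$. The implicit function theorem and elliptic regularity then show that $\mathcal I$ is open.

By Lemmas \ref{lem:N} and \ref{lem:grad}, all solutions satisfy $|V|\ge c$ and $|V|_T\le C$, uniformly in $r$. Their gradients therefore lie in a fixed compact set of timelike vectors, near which the equation is smooth and uniformly elliptic. For such an equation with smooth Dirichlet data, the estimate of Ladyzhenskaya and Ural'tseva \cite[Theorem 13.7]{GT} bounds a H\"older norm of the gradient, up to the boundary, in terms of the $C^1$ norm. Schauder estimates then bound all derivatives. So $\mathcal I$ is closed, and $1\in\mathcal I$. \qed

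\end{document}
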